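\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{\sc Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[A Converse to Barvinok's Theorem]
{On Semi-algebraic Sets Defined by Polynomials of Small Cubic Rank:
A Converse to Barvinok's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P\in\R[X_1,\ldots,X_k]$ have degree at most $d$, and let $r$ be the
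codimension of the complex singular locus of the cubic term of its Taylor
expansion at a general point. We prove that a set defined by $P\geq t$ and
a fixed number of quadratic inequalities has total Betti number at most
$(kd)^{O(r+1)}$. Conversely, for \emph{every} $P$, three quadratic
inequalities suffice to obtain total Betti number $2^{\Omega(r)}$. We also
prove that $P$ is a polynomial in $2\binom{r+d}{d}$ quadratic polynomials.
This gives a dichotomy for classes of polynomials of bounded degree that
are closed under affine substitutions. Either the members are polynomials
in boundedly many quadratic polynomials, and the associated semi-algebraic
sets have polynomially bounded Betti numbers, computable in polynomial
time; or the Betti numbers are exponential and testing emptiness is
NP-hard. In the first case, the bounds and algorithms extend to the first
few Betti numbers of projections of compact sets.
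\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For a semi-algebraic set $S\subset\R^k$, let $b_i(S)$ be its $i$-th Betti
number over $\mathbb{Q}$, and let $b(S)=\sum_i b_i(S)$. If $S$ is defined
by a fixed number of inequalities of degree $d$, then $b(S)\leq O(d)^k$,
by the work of Ole\u{\i}nik and Petrovskii, Thom, and Milnor
\cite{OP,Thom,Milnor}. Exponential growth in $k$ already occurs for one
polynomial of degree four. The main exception to this behaviour was found
by Barvinok \cite{Barvinok97}. Here and below, \emph{quadratic} means of
degree at most two.

\begin{theorem}[Barvinok]
\label{the:barvinok}
If $S\subset\R^k$ is defined by $\ell$ quadratic inequalities, then
$b(S)\leq k^{O(\ell)}$.
\end{theorem}

For fixed $\ell$, this bound is accompanied by polynomial time algorithms
for testing emptiness \cite{Barvinok93} and computing the Betti numbers
\cite{Basu08}. The bound has been sharpened \cite{Lerario,BasuRizzie}, and
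the class of sets has been enlarged several times. Grigoriev and Pasechnik
\cite{GP} treated sets defined by polynomials in a fixed number of
quadratic polynomials. Basu, Pasechnik and Roy \cite{BPR09,BPR10} allowed
a fixed number of variables to occur with high degree. Basu and Zell
\cite{BZ} proved that the first few Betti numbers of the projection of a
compact set defined by few quadratic inequalities are polynomially
bounded, and computed them in polynomial time.

All these results start from a description in which the quadratic
structure is visible. The negative results, on the other hand, concern
specially constructed or random polynomials. This leaves two basic
questions. Which property of a \emph{given} polynomial determines the
exponent in the bound on the Betti numbers? And how far can the class of
quadratic polynomials be enlarged before polynomial bounds and polynomial
time algorithms are lost? In this paper we answer the first question up to
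a logarithmic factor, and the second for all classes of bounded degree
that are closed under affine substitutions. Both answers involve the
following invariant.

\begin{definition}
\label{def:rank}
For a cubic form $T$ on $\C^k$, let
\[
\Sigma(T)=\{u\in\C^k\mid\nabla T(u)=0\},\qquad \rk T=k-\dim\Sigma(T).
\]
The number $\rk T$ is known as the Birch rank \cite{Birch}. For a
polynomial $P$, write $P(a+u)=\sum_j P^{[j]}(a;u)$, with $P^{[j]}$
homogeneous of degree $j$ in $u$. The \emph{cubic rank} of $P$ is
\[
r(P)=\max_{a\in\C^k}\ \rk P^{[3]}(a;\cdot).
\]
For a family, $r(P_1,\ldots,P_\ell)$ denotes the largest cubic rank of a
complex linear combination of its members.
\end{definition}

We have $r(P_1,\ldots,P_\ell)\leq\min(k,\sum_i r(P_i))$, and quadratic
polynomials have cubic rank zero. Our first result says that the cubic
rank can replace the number of variables in the exponent of the classical
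bound.

\begin{theorem}
\label{the:upper}
Let $S$ be defined by $P_1\geq0,\ldots,P_\ell\geq0$, where the $P_i$ are
real polynomials of degree at most $d$, with $d\geq2$ and $\ell\geq1$. Let
$r=r(P_1,\ldots,P_\ell)$.
\begin{enumerate}
\item If $S\subset\R^k$ and $\rho=r+2\ell+2$, then
\[
b(S)\leq\binom{k+2\rho}{\rho}(3d)^{\rho}\leq(kd)^{O(r+\ell)}.
\]
\item If $S\subset\R^{k+m}$ is compact and $\pi:\R^{k+m}\to\R^m$ is the
coordinate projection, then for every $q\geq1$,
\[
\sum_{i=0}^q b_i(\pi(S))\leq((k+m)d)^{O(q(r+\ell))}.
\]
\end{enumerate}
The implied constants are absolute.
\end{theorem}

For $d=2$ this recovers Theorem~\ref{the:barvinok} and the bound of
\cite{BZ}. For $r=k$ and fixed $\ell$, it gives $O(d)^{k+O(1)}$. Our
second result is a converse, valid for each individual polynomial.

\begin{theorem}
\label{the:lower}
There is an absolute constant $r_0$ with the following property. Let
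$P\in\R[X_1,\ldots,X_k]$ be any polynomial with $r(P)\geq r_0$. Then for
all but finitely many $t\in P(\R^k)$, there are real quadratic polynomials
$Q_1,Q_2,Q_3$ such that the set
\[
S=\{P\geq t,\ Q_1\geq0,\ Q_2\geq0,\ Q_3\geq0\}
\]
is compact and satisfies $b(S)\geq2^{r(P)/150}$.
\end{theorem}

Thus, if $\beta(P)$ is the largest total Betti number of a set of this
form, and $r(P)\geq r_0$, then
\begin{equation}
\label{eqn:twosided}
\frac{r(P)}{150}\leq\log_2\beta(P)\leq O\bigl(r(P)\log(kd)\bigr).
\end{equation}
Our third result shows that small cubic rank always comes from a hidden
quadratic structure.

\begin{theorem}
\label{the:structure}
Let $P$ be a real polynomial with $\deg P\leq d$ and $r(P)\leq r$. Then
$P=F(Q_1,\ldots,Q_s)$, where the $Q_i$ are real quadratic polynomials, $F$
is a real polynomial of degree at most $d$, and
$s\leq2\binom{r+d}{d}$. Conversely, a polynomial in $s$ quadratic
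polynomials has cubic rank at most $2s$.
\end{theorem}

For fixed $r$ and $d$, such a representation can be found in deterministic
polynomial time (see Algorithm~\ref{alg:main}).

Now let $\cC$ be a class of real polynomials of degree at most $d$, in
arbitrary numbers of variables. We call $\cC$ \emph{hereditary} if
$P(a+Lx)\in\cC$ for every $P\in\cC$ and every real affine map
$x\mapsto a+Lx$. A \emph{$\cC$-set of size $\ell$} is a set defined by at
most $\ell$ inequalities, each of the form
\[
Q+c_1P_1+\cdots+c_jP_j\geq0,\qquad
j\leq\ell,\ c_i\in\R,\ P_i\in\cC,\ Q\text{ quadratic}.
\]
In algorithmic statements, the left-hand sides are given in expanded form,
by their coefficients.

\begin{theorem}
\label{the:dichotomy}
For a hereditary class $\cC$ of polynomials of degree at most $d$, the
following are equivalent.
\begin{enumerate}
\item The cubic rank is bounded on $\cC$.
\item For some $s$, every member of $\cC$ is a polynomial in $s$ quadratic
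polynomials.
\item For each fixed $\ell$, all $\cC$-sets $S\subset\R^k$ of size $\ell$
satisfy $b(S)\leq k^{O(1)}$.
\item For each fixed $\ell$, all $\cC$-sets $S\subset\R^k$ of size $\ell$
satisfy $b_0(S)\leq k^{O(1)}$.
\item All $\cC$-sets $S\subset\R^k$ of size $4$ satisfy
$b(S)\leq2^{o(k)}$.
\end{enumerate}
If these conditions hold, then all Betti numbers of a $\cC$-set of fixed
size can be computed in polynomial time. So can $b_0,\ldots,b_q$ of its
projections, if the set is compact and $q$ is fixed. If the conditions
fail, then testing emptiness of $\cC$-sets of size $2d+2$ is NP-hard.
\end{theorem}

In this sense, the use of few quadratic polynomials is the only source of
polynomial bounds. The hypotheses matter. Symmetric polynomials have a
theory of their own \cite{BasuRiener}, but they do not form a hereditary
class. Sublevel sets of convex polynomials have trivial topology, so some
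side conditions have to be allowed.

To our knowledge, no lower bound like Theorem~\ref{the:lower} was known
for arbitrary polynomials, even of degree three. The closest results
concern Gaussian random polynomials on the sphere \cite{Fyodorov,ABC,AB}.
On the algebraic side, the least number of polynomials of a given degree
that determine $P$ is a rank studied by Green and Tao \cite{GT}. There is
a large literature relating such ranks to singular loci and to
derivatives \cite{AH,KZ18,BDLZ}, and the qualitative equivalence of (1)
and (2) is in the spirit of that work. The principle that forms of high
rank are universal, which we use for NP-hardness, appears in
\cite{KZ20,BDDE}. Our proofs do not depend on these papers.

\section{Main Ideas}
\label{sec:ideas}

The upper bound rests on a rigidity property of Taylor expansions. Suppose
that $u$ is a singular point of the cubic term $P^{[3]}(a;\cdot)$, and
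that this singular point persists as $a$ moves. We show that $u$ is then a
singular point of all the higher terms too. Consequently, $P$ is tangent
to its osculating quadric at $a$ along a cone of codimension $r=r(P)$. It
follows that $P$ is the envelope of a family of quadrics with only $r$
parameters. The equations for its critical points can then be replaced by
a system in which all but $r$ equations are linear in all but $r$
unknowns. This gives Theorem~\ref{the:upper}. The coefficients of the same
family of quadrics give Theorem~\ref{the:structure}. Differentiating a
moving family in order to find lines on a variety is a classical method of
projective differential geometry; see \cite{GH,Landsberg}.

For the lower bound, we magnify $P$ near a general point, which reduces
the problem to a nonsingular cubic form in about $r$ variables. We choose
the Euclidean metric that minimizes the norm of this form, following Kempf
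and Ness \cite{KN}. We then add a random quadratic form and count critical
points on the unit sphere by the Kac--Rice formula, as is done for spin
glasses \cite{Fyodorov,ABC,AB}. Our cubic form is arbitrary, so the
formula cannot be evaluated exactly. We bound it from below by a gain,
coming from the Hessian of the cubic form, and a loss, coming from its
gradient. In the chosen metric, a calculation of fourth moments shows that
the gain always wins.

Section~\ref{sec:prelim} contains the preliminaries. In
Section~\ref{sec:quadrics} we study osculating quadrics and prove
Theorem~\ref{the:structure}, and in Section~\ref{sec:upper} we prove
Theorem~\ref{the:upper}. Sections~\ref{sec:sphere} and~\ref{sec:lower}
contain the proof of the lower bound. The algorithm is given in
Section~\ref{sec:algo}, and Theorem~\ref{the:dichotomy} is proved in
Section~\ref{sec:dichotomy}.

\section{Algebraic and Topological Preliminaries}
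\label{sec:prelim}

\subsection{Ranks of cubic forms}
A cubic form in $n$ variables is \emph{nonsingular} if its rank is $n$.
For real forms, this always refers to the complex singular locus.

\begin{lemma}
\label{lem:rank}
Let $T,T'$ be cubic forms on $\C^k$.
\begin{enumerate}
\item $\rk(T+T')\leq\rk T+\rk T'$, and $\rk(T\circ L)\leq\rk T$ for every
linear map $L$.
\item The condition $\rk T\geq r$ is Zariski open.
\item Restriction to a hyperplane lowers the rank by at most two.
\item If $n\leq\rk T$, then the restriction of $T$ to a generic subspace
of dimension $n$ is nonsingular.
\end{enumerate}
\end{lemma}

\begin{proof}
Every irreducible component of $\Sigma(T)$ is a cone, so it contains the
origin. Part (1) follows from the affine dimension theorem and the
inclusions $\Sigma(T)\cap\Sigma(T')\subset\Sigma(T+T')$ and
$L^{-1}\Sigma(T)\subset\Sigma(T\circ L)$. Part (2) is the semicontinuity
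of dimension in a family of projective varieties. If $H=\{u_k=0\}$, then
$\Sigma(T|_H)\cap\{\partial_kT=0\}\subset\Sigma(T)$. So
$\dim\Sigma(T|_H)\leq\dim\Sigma(T)+1$, which gives (3). For (4), a generic
subspace of dimension $n$ meets $\Sigma(T)$ only at the origin. By
Bertini's theorem it is transversal to $\{T=0\}$ everywhere else.
\end{proof}

By (2), the maximum in Definition~\ref{def:rank} is attained on a dense
Zariski open set, and hence at real points. The subspace in (4) can
likewise be taken real. By (1), the cubic rank is subadditive and does not
increase under affine substitutions.

\subsection{Results quoted without proof}
For the basic properties of semi-algebraic sets we refer to \cite{BPRbook}.
We also need the following results.

\emph{The bihomogeneous B\'ezout theorem} \cite{MS}. A system of $r+k$
equations on $\C^r\times\C^k$, of bidegrees at most $(d_i,e_i)$, has at
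most as many isolated solutions as the coefficient of $\tau^r\xi^k$ in
$\prod_i(d_i\tau+e_i\xi)$.

\emph{The Morse inequality for manifolds with corners} \cite{GM}. Let $M$
be a compact set defined by smooth inequalities whose boundary
hypersurfaces meet transversally. Suppose that the critical points of a
smooth function on the faces of $M$ are nondegenerate, and that all their
Lagrange multipliers are nonzero. Then $b(M)$ is at most the number of
these points.

\emph{The descent inequality} of Gabrielov, Vorobjov and Zell \cite{GVZ}.
If $S\subset\R^{k+m}$ is compact and semi-algebraic, then
\begin{equation}
\label{eqn:descent}
b_n(\pi(S))\leq\sum_{i+j=n}b_j(W^i),
\end{equation}
where $W^i=\{(x_0,\ldots,x_i,y)\mid(x_h,y)\in S\text{ for }0\leq h\leq i\}$.

\emph{The Kac--Rice formula} \cite[Chapter 6]{AW}. Let $h$ be a Gaussian
random polynomial of bounded degree, not necessarily centered, restricted
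to the sphere. Suppose that $\grad h(x)$ has a nondegenerate Gaussian
density $p_x$ for every $x$. Let $U$ be an open, orthogonally invariant
set of invertible symmetric matrices. Then the expected number of critical
points of $h$ whose Hessian lies in $U$ is
\begin{equation}
\label{eqn:kacrice}
\int p_x(0)\;\Ex\bigl[\,|\det\Hess h(x)|\,\mathbf{1}_U(\Hess h(x))
\bigm|\grad h(x)=0\bigr]\,dx.
\end{equation}
Throughout, $\grad$ and $\Hess$ refer to the round metric on the unit
sphere, and $\nabla$ is the ordinary gradient.

\section{Osculating Quadrics}
\label{sec:quadrics}

In this section $P$ is a polynomial of degree at most $d$ in $k$
variables, and $r=r(P)$. The \emph{osculating quadric} of $P$ at $a$ is
\[
\Phi(a,x)=P(a)+P^{[1]}(a;x-a)+P^{[2]}(a;x-a).
\]
It is quadratic in $x$ and has total degree at most $d$. Let
\[
Z=\{(a,x)\in\C^k\times\C^k\mid x-a\in\Sigma(P^{[3]}(a;\cdot))\}.
\]

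\subsection{The locus of tangency}

\begin{proposition}
\label{prop:envelope}
The variety $Z$ has an irreducible component $E$ of dimension $2k-r$ which
contains the diagonal, and on which
\begin{equation}
\label{eqn:tangent}
\nabla P(x)=\nabla_x\Phi(a,x).
\end{equation}
\end{proposition}

\begin{proof}
Use the coordinates $a$ and $u=x-a$. For generic $a$, the fiber of $Z$ has
dimension $k-r$. So $Z$ has a component $E$ of dimension $2k-r$ whose
projection to the $a$-space is dominant. The connected group $\C^*$ acts
on $Z$ by scaling $u$, and therefore preserves $E$. Since $E$ is closed,
it contains $(a,0)$ for generic $a$, and hence for all $a$.

We claim that $\nabla_uP^{[j]}$ vanishes on $E$ for every $j\geq3$. For
$j=3$ this is the definition of $Z$. Suppose that it holds for $j$. By
Euler's identity, $P^{[j]}$ vanishes on $E$. Hence, for every vector
$(\dot a,\dot u)$ tangent to $E$,
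\[
0=\nabla_aP^{[j]}\cdot\dot a+\nabla_uP^{[j]}\cdot\dot u
=\nabla_aP^{[j]}\cdot\dot a.
\]
At a generic point of $E$, the projection to the $a$-space is a
submersion, so $\dot a$ is arbitrary. Thus $\nabla_aP^{[j]}$ vanishes on
$E$. Comparing the terms of degree $j$ in $u$ in the identity
$\nabla_aP(a+u)=\nabla_uP(a+u)$ gives
\[
\nabla_aP^{[j]}=\nabla_uP^{[j+1]}.
\]
This proves the claim by induction. Finally,
$\nabla P(x)-\nabla_x\Phi(a,x)=\sum_{j\geq3}\nabla_uP^{[j]}(a;u)$.
\end{proof}

Let $\Gamma\cong\C^{(r+1)k}$ be the space of affine maps
$\gamma:\C^r\to\C^k$. The next lemma allows us to restrict the base point
$a$ to the image of one such map.

\begin{lemma}
\label{lem:slice}
Let $E'$ be a proper closed subvariety of $E$. There is a dense Zariski
open set $\Omega\subset\Gamma\times\C^k$ such that, for
$(\gamma,x)\in\Omega$, the set $\{z\in\C^r\mid(\gamma(z),x)\in E\}$ is
finite and nonempty, and $(\gamma(z),x)\notin E'$ for all $z$.
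\end{lemma}

\begin{proof}
Since $E$ contains the diagonal, it projects onto the $x$-space. For
generic $x$, the fiber of $E$ therefore has dimension $k-r$, and the fiber
of $E'$ is empty or has smaller dimension. For each such $x$, a generic
affine subspace of dimension $r$ meets the first fiber in a finite
nonempty set and misses the second. So the pairs $(\gamma,x)$ with the
required properties form a Zariski dense set. This set is constructible,
and hence contains a dense open set.
\end{proof}

\subsection{Counting critical points}

\begin{proposition}
\label{prop:count}
For $d\geq2$, the polynomial $P$ has at most $\binom{k+r}{r}(2d-2)^r$
nondegenerate critical points in $\C^k$.
\end{proposition}

\begin{proof}
The variety $Z$ is defined by the $k$ entries of
$(\nabla_uP^{[3]})(a;x-a)$. Let $G_1,\ldots,G_r$ be generic linear
combinations of these entries. Any component of $\{G_1=\cdots=G_r=0\}$
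that is not contained in $Z$ has codimension $r$. Since $E$ is a component
of $Z$ of codimension $r$, it is a component of $\{G_1=\cdots=G_r=0\}$.
Let $E'$ be its intersection with the union of the other components. Apply
Lemma~\ref{lem:slice}, and fix $\gamma$ for which the open set
$\Omega_\gamma=\{x\mid(\gamma,x)\in\Omega\}$ is nonempty.

Suppose that $P$ has $N$ nondegenerate critical points. For all small
$w\in\C^k$, the equation $\nabla P(x)=w$ has at least $N$ nondegenerate
solutions. The image of $\C^k\setminus\Omega_\gamma$ under $\nabla P$ has
dimension less than $k$. We can therefore choose $w$ so that all solutions
lie in $\Omega_\gamma$. Consider the system
\begin{equation}
\label{eqn:system}
\nabla_x\Phi(\gamma(z),x)=w,\qquad G_i(\gamma(z),x)=0\quad(1\leq i\leq r).
\end{equation}

Let $x$ be one of the nondegenerate solutions, and choose $z$ with
$(\gamma(z),x)\in E\setminus E'$. By \eqref{eqn:tangent}, the pair $(z,x)$
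solves \eqref{eqn:system}. It is an isolated solution. Indeed, any
sufficiently close solution $(z',x')$ satisfies $(\gamma(z'),x')\in E$,
and hence $\nabla P(x')=w$. Then $x'=x$ by nondegeneracy, and $z'=z$ by
the finiteness in Lemma~\ref{lem:slice}.

The system has $k$ equations of bidegree at most $(d-1,1)$ in $(z,x)$, and
$r$ equations of bidegree at most $(d-1,2)$. So $N$ is at most the
coefficient of $\tau^r\xi^k$ in $2^r((d-1)\tau+\xi)^{k+r}$, which is the
stated bound.
\end{proof}

\subsection{The hidden quadratic structure}
In this subsection $P$ is real, and we assume only that $r\geq r(P)$. For
an affine map $\gamma:\C^r\to\C^k$, expand
\begin{equation}
\label{eqn:expand}
\Phi(\gamma(z),x)=\sum_{|\alpha|\leq d}z^\alpha R_\alpha(\gamma;x).
\end{equation}
There are $\nu=\binom{r+d}{d}$ polynomials $R_\alpha$. Each is quadratic
in $x$ and has total degree at most $d$ in $(\gamma,x)$. Let $J(\gamma,x)$
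be the matrix with rows $\nabla_xR_\alpha$, and let $\sigma\leq\nu$ be its
largest rank. This rank is attained at real points.

\begin{proposition}
\label{prop:structure}
Let $(\gamma,x_0)$ be any real point at which $J$ has rank $\sigma$. Write
\[
R_\alpha(\gamma;x_0+u)=R_\alpha(\gamma;x_0)+L_\alpha(u)+M_\alpha(u),
\]
with $L_\alpha$ and $M_\alpha$ homogeneous of degrees one and two. Then
$P(x_0+u)$ is a real polynomial of degree at most $d$ in the $2\nu$ forms
$L_\alpha,M_\alpha$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:slice} to the restriction of an affine map to the
first $r(P)$ coordinates of $\C^r$. Together with \eqref{eqn:tangent}, it
shows that $\nabla P(x)$ lies in the row space of $J$ at a generic point.
Hence all minors of size $\sigma+1$ of the matrix obtained by adjoining
the row $\nabla P$ to $J$ vanish identically.

Now fix the given $\gamma$. Among the polynomials $R_\alpha(\gamma;\cdot)$,
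choose $R_1,\ldots,R_\sigma$ with independent gradients at $x_0$. Near
$x_0$, the vector $\nabla P$ lies in the span of the $\nabla R_i$.
Complete the $R_i$ to a system of local analytic coordinates. Then $P$
does not depend on the added coordinates, and so
\[
P(x_0+u)=\Psi\bigl(L_1(u)+M_1(u),\ldots,L_\sigma(u)+M_\sigma(u)\bigr)
\]
for a real convergent power series $\Psi$. The part of degree $j$ in $u$
of the right-hand side is a polynomial of degree at most $j$ in the $L_i$
and $M_i$. Summing these parts over $j\leq d$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:structure}]
The first assertion follows from Proposition~\ref{prop:structure}. For the
converse, let $P=F(Q_1,\ldots,Q_s)$, and write
$Q_i(a+u)=Q_i(a)+L_i(u)+M_i(u)$ as above. Then $P^{[3]}(a;\cdot)$ is a
linear combination of products $L_iM_j$ and $L_iL_jL_h$. Its gradient
vanishes on the cone where all the $L_i$ and $M_i$ vanish, and this cone
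has codimension at most $2s$.
\end{proof}

\section{Proof of Theorem~\ref{the:upper}}
\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{the:upper}]
Let $P_0=R^2-|x|^2$, with $R$ so large that $S_0=S\cap\{P_0\geq0\}$ is
homotopy equivalent to $S$. For $\varepsilon\in\R_{>0}^{\ell+1}$,
$w\in\R^k$ and $I\subset\{0,\ldots,\ell\}$, put
\[
S_\varepsilon=\bigcap_{i=0}^{\ell}\{P_i+\varepsilon_i\geq0\},\qquad
F_I(\lambda,x)=\sum_{i\in I}\lambda_i(P_i(x)+\varepsilon_i)
-\langle w,x\rangle.
\]
By Sard's theorem, for almost all $(\varepsilon,w)$ the hypersurfaces
$\{P_i+\varepsilon_i=0\}$ are smooth and meet transversally, and all real
critical points of all the $F_I$ are nondegenerate. We may also assume
that no $\lambda_j$ vanishes at such a point. Indeed, if $\lambda_j=0$,
then $P_j+\varepsilon_j$ vanishes at one of the finitely many critical
points of $F_{I\setminus\{j\}}$, and these points do not depend on
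$\varepsilon_j$.

The critical points of $\langle w,x\rangle$ on the faces of
$S_\varepsilon$ correspond to distinct critical points of the $F_I$, and
they satisfy the hypotheses of the Morse inequality. The polynomial $F_I$
has degree at most $d+1$ and at most $k+\ell+1$ variables. Its cubic term
at $(\lambda,a)$, as a form in $(\mu,u)$, is
\[
\sum_{i\in I}\lambda_iP_i^{[3]}(a;u)+\sum_{i\in I}\mu_iP_i^{[2]}(a;u).
\]
The first sum has rank at most $r$. Each term of the second sum has rank
at most two, since it is singular where both of its factors vanish. Thus
$r(F_I)\leq\rho$, and Proposition~\ref{prop:count} gives
\[
b(S_\varepsilon)\leq2^{\ell+1}\binom{k+\ell+1+\rho}{\rho}(2d)^\rho
\leq\binom{k+2\rho}{\rho}(3d)^\rho,
\]
where we used $\ell+1\leq\rho/2$. The set $S_0$ is the intersection of a
decreasing sequence of such compact sets $S_\varepsilon$. By continuity of
\v{C}ech cohomology, its cohomology is the direct limit of theirs, so it
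satisfies the same bound. Since
$\binom{k+2\rho}{\rho}\leq(e(k/\rho+2))^\rho$, this proves (1).

For (2), the set $W^i\subset\R^{(i+1)k+m}$ is defined by the $(i+1)\ell$
polynomials $P_j(x_h,y)$. By Lemma~\ref{lem:rank}(1), this family has
cubic rank at most $(i+1)r$. Apply (1) with $(i+1)(r+2\ell+2)$ as an upper
bound for $\rho$. The estimate of the binomial coefficient then gives
$b(W^i)\leq((k+m)d)^{O((i+1)(r+\ell))}$, and \eqref{eqn:descent} finishes
the proof.
\end{proof}

\begin{remark}
\label{rem:sharp}
Let $D$ be the diagonal matrix with entries $1,\ldots,n$. The quartic
\[
G(x)=(|x|^2-1)^2+|x|^2|Dx|^2-\langle Dx,x\rangle^2
\]
is nonnegative and has exactly $2n$ real zeros. It is a polynomial in
three quadratic forms, so $r(G)\leq6$. For even $d\geq4$, add $p$ copies
of $G(x)+\prod_{j=1}^{d/2}(y-j)^2$ in disjoint sets of variables. The sum
has $k=p(n+1)$ variables, cubic rank at most $7p$, and $(nd)^p$ real
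zeros. So the factor $\log(kd)$ in \eqref{eqn:twosided} is needed. On the
other hand, a nonsingular cubic form in $k$ variables has $r(P)=k$ and
$\beta(P)\leq2^{O(k)}$. Thus both sides of \eqref{eqn:twosided} are
attained, up to constant factors.
\end{remark}

\section{Cubic Forms on the Sphere}
\label{sec:sphere}

Let $\Sph$ be the unit sphere in $\R^n$. In this section $c$ denotes a
positive absolute constant, which may change from line to line, and all
implied constants are absolute. We prove the following.

\begin{proposition}
\label{prop:sphere}
For all sufficiently large $n$ and every nonsingular real cubic form $T$
on $\R^n$, there are $L\in\mathrm{GL}_n(\R)$ and a real quadratic
polynomial $Q$ such that $0$ is a regular value of
$(T\circ L+Q)|_{\Sph}$ and
\[
b\bigl(\{x\in\Sph\mid T(Lx)+Q(x)\geq0\}\bigr)\geq e^{n/200}.
\]
\end{proposition}

Put $\eta=1/(4n^2)$. Call a symmetric matrix \emph{robust} if all its
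eigenvalues have absolute value greater than $\eta$. Call a critical point
\emph{robust} if its Hessian is robust.

\subsection{Random quadratic perturbations}
By a \emph{Gaussian symmetric matrix}, of any size, we mean one whose
entries on and above the diagonal are independent centered Gaussians, of
variance $2/n$ on the diagonal and $1/n$ above it. Its law is invariant
under orthogonal conjugation.

\begin{lemma}
\label{lem:det}
Let $K$ be a real symmetric matrix of size $n-1$. Let $A'$ be a Gaussian
symmetric matrix of the same size, and let $\lambda$ be an independent
centered Gaussian of variance $2/n$. Then $B=A'+K-\lambda I$ satisfies
\[
\Ex\bigl[\,|\det B|\,\mathbf{1}_{\{B\text{ robust}\}}\bigr]\geq
c\,n^{-3/4}\Bigl(\frac{(n-1)!}{n^{n-1}}\Bigr)^{1/2}\det(I+K^2)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\omega(\lambda)=e^{-n\lambda^2/4}$, so that $\lambda$ has density
$(n/4\pi)^{1/2}\omega$. Define the Hermite polynomials by $H_0=1$,
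$H_1=\lambda$ and $H_{j+1}=\lambda H_j-(j/n)H_{j-1}$. The functions
$H_j\omega$ are orthogonal in $L^2(\R)$, with
\[
\|H_j\omega\|_2^2=(2\pi/n)^{1/2}\,j!/n^j.
\]
They are eigenfunctions of $-d^2/d\lambda^2+n^2\lambda^2/4$, with
eigenvalues $n(j+\frac12)$. Hence, if $\varphi$ is $\omega$ times a real
polynomial of degree less than $n$, then
$\|\varphi'\|_2\leq n\|\varphi\|_2$. The inequalities
$\|\varphi\|_\infty^2\leq\|\varphi\|_2\|\varphi'\|_2$ and
$\|\varphi\|_2^2\leq\|\varphi\|_\infty\|\varphi\|_1$ now give
\begin{equation}
\label{eqn:norms}
\|\varphi\|_\infty\leq n^{1/2}\|\varphi\|_2\leq n\|\varphi\|_1.
\end{equation}

Fix $A'$, and let
$\varphi_{A'}(\lambda)=\det(\lambda I-K-A')\,\omega(\lambda)$. The set of
$\lambda$ for which $B$ is not robust has length at most $2n\eta$. By
\eqref{eqn:norms}, it carries at most half of the integral of
$|\varphi_{A'}|$. Put $\bar\varphi=\Ex\varphi_{A'}$. The expectation in
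the lemma is therefore at least
\begin{equation}
\label{eqn:average}
c\,n^{1/2}\,\Ex\|\varphi_{A'}\|_1\geq c\,n^{1/2}\|\bar\varphi\|_1
\geq c\,\|\bar\varphi\|_2.
\end{equation}

The expected characteristic polynomial of a Gaussian symmetric matrix of
size $j$ is $H_j$, since expansion along the last row and column gives the
defining recurrence. By orthogonal invariance we may take $K$ diagonal.
Expanding the determinant in the entries of $K$ gives
\[
\bar\varphi=\sum_{j=0}^{n-1}(-1)^je_j\,H_{n-1-j}\,\omega,
\]
where $e_j$ is the $j$-th elementary symmetric function of the eigenvalues
of $K$. The numbers $j!/n^j$ decrease for $j<n$, so
\[
\|\bar\varphi\|_2^2\geq(2\pi/n)^{1/2}\,\frac{(n-1)!}{n^{n-1}}\sum_je_j^2.
\]
Finally, by the Cauchy--Schwarz inequality,
\[
\det(I+K^2)=\Bigl|\sum_j(\sqrt{-1})^je_j\Bigr|^2\leq n\sum_je_j^2.
\]
Substituting these estimates in \eqref{eqn:average} proves the lemma.
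\end{proof}

For a symmetric matrix $K$, put $\phi(K)=\frac12\log\det(I+K^2)$. Let
$\Ex_x$ denote the average over $\Sph$.

\begin{lemma}
\label{lem:gain}
Let $g$ be a real polynomial on $\R^n$, with $n\geq2$, and let $A$ be a
Gaussian symmetric matrix of size $n$. The number $N(A)$ of robust
critical points of $h(x)=g(x)+\frac12\langle Ax,x\rangle$ on $\Sph$
satisfies
\[
\Ex N(A)\geq c\,n^{-3/4}
\exp\Bigl(\Ex_x\,\phi(\Hess g)-\frac n2\,\Ex_x|\grad g|^2\Bigr).
\]
\end{lemma}

\begin{proof}
Fix $x\in\Sph$, and use an orthonormal basis whose last vector is $x$.
Then
\[
\grad h(x)=(A_{in})_{i<n}+\grad g(x),\qquad
\Hess h(x)=A'+\Hess g(x)-A_{nn}I,
\]
where $A'$ is the upper left block of $A$. The gradient and the Hessian
are independent, and
\[
p_x(0)=(n/2\pi)^{(n-1)/2}\exp\bigl(-\tfrac n2|\grad g(x)|^2\bigr).
\]
By \eqref{eqn:kacrice} and Lemma~\ref{lem:det},
\[
\Ex N(A)\geq c\,n^{-3/4}\,\kappa_n\,
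\Ex_x\exp\bigl(\phi(\Hess g)-\tfrac n2|\grad g|^2\bigr),
\]
where, by the duplication formula for the gamma function,
\[
\kappa_n=\frac{2\pi^{n/2}}{\Gamma(n/2)}\cdot
\frac{\sqrt{(n-1)!}}{(2\pi)^{(n-1)/2}}
=2\pi^{1/4}\Bigl(\frac{\Gamma((n+1)/2)}{\Gamma(n/2)}\Bigr)^{1/2}\geq1.
\]
The lemma follows from Jensen's inequality.
\end{proof}

\subsection{Balanced cubic forms}
Write a real cubic form as $T(x)=\sum T_{ijh}x_ix_jx_h$, with symmetric
coefficients. Let $T_i$ be the symmetric matrix $(T_{ijh})_{j,h}$. We call
$T$ \emph{balanced} if
\begin{equation}
\label{eqn:balanced}
\sum_{j,h}T_{ijh}T_{i'jh}=\delta_{ii'}\quad\text{for all }i,i'.
\end{equation}
This says that $\tr(T_iT_{i'})=\delta_{ii'}$. By symmetry of the
coefficients, it also says that $\sum_jT_j^2=I$.

\begin{lemma}
\label{lem:balance}
If $T$ is a nonsingular real cubic form, then some balanced form is a
limit of forms $T\circ L$ with $L\in\mathrm{GL}_n(\R)$.
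\end{lemma}

\begin{proof}
This is the argument of Kempf and Ness \cite{KN}. The discriminant is
invariant under $\mathrm{SL}_n(\R)$ and is nonzero at $T$. So the
Euclidean closure of the orbit of $T$ does not contain zero. Choose a form
in this closure that minimizes $\sum T_{ijh}^2$, and differentiate along
the subgroups $\exp(\tau X)$, with $X$ symmetric and of trace zero. We
find that the symmetric matrix on the left of \eqref{eqn:balanced} is
orthogonal to every such $X$. It is therefore a positive multiple of the
identity, and a scaling of the variables makes it the identity.
\end{proof}

\begin{lemma}
\label{lem:moments}
Let $T$ be balanced, and let $g=\theta T/6$ with $\theta=(n/12)^{1/2}$.
Then
\[
\Ex_x\,\phi(\Hess g)-\frac n2\,\Ex_x|\grad g|^2\geq\frac n{192}-O(\sqrt n).
\]
\end{lemma}

\begin{proof}
Let $M=\sum_ix_iT_i$. The ordinary gradient of $g$ is $\theta Mx/2$, and
its ordinary Hessian is $\theta M$. On the sphere,
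\[
\Ex_x\,x_ix_j=\frac{\delta_{ij}}n,\qquad
\Ex_x\,x_ix_jx_hx_l=
\frac{\delta_{ij}\delta_{hl}+\delta_{ih}\delta_{jl}+\delta_{il}\delta_{jh}}
{n(n+2)}.
\]
We have $\tr(T_iT_jT_iT_j)\leq\tr(T_i^2T_j^2)$ by the Cauchy--Schwarz
inequality. Since the $T_i$ are orthonormal, Bessel's inequality applied
to the identity matrix gives $\sum_i(\tr T_i)^2\leq n$. Using also
$(Mx)_i=\langle T_ix,x\rangle$, we obtain
\begin{align*}
\Ex_x\tr M^2&=1,\\
\Ex_x\tr M^4&=\frac1{n(n+2)}\sum_{i,j}
\bigl(2\tr(T_i^2T_j^2)+\tr(T_iT_jT_iT_j)\bigr)\leq\frac3n,\\
\Ex_x|Mx|^2&=\frac1{n(n+2)}\sum_i
\bigl((\tr T_i)^2+2\tr T_i^2\bigr)\leq\frac3n.
\end{align*}
Since $\log(1+y)\geq y-y^2/2$ for $y\geq0$, it follows that
\begin{equation}
\label{eqn:net}
\Ex_x\,\phi(\theta M)-\frac n2\,\Ex_x|\grad g|^2\geq
\frac{\theta^2}2-\frac{3\theta^4}{4n}-\frac{3\theta^2}8=\frac n{192}.
\end{equation}

It remains to replace $\theta M$ by $\Hess g$. Let $\Pi$ be the orthogonal
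projection onto $x^\perp$. Extended by zero on the line through $x$, which
does not change the value of $\phi$, the spherical Hessian is
\[
\Hess g=\theta\,\Pi M\Pi-\tfrac{\theta}{2}\,T(x)\,\Pi.
\]
As $M-\Pi M\Pi=xx^{\mathsf T}M+\Pi Mxx^{\mathsf T}$, the difference
$\theta M-\Hess g$ has trace norm at most
$2\theta|Mx|+n\theta|T(x)|/2$. The function $T$ is odd, so the Poincar\'e
inequality on the sphere gives
\[
\Ex_x\,T(x)^2\leq\frac{\Ex_x|\grad T|^2}{n-1}\leq\frac{27}{n(n-1)}.
\]
The average trace norm of the difference is therefore $O(\sqrt n)$. The
gradient of $\phi$ at $K$ is $K(I+K^2)^{-1}$, which has operator norm at
most $\frac12$. So $\phi$ is $\frac12$-Lipschitz for the trace norm, and
the lemma follows from \eqref{eqn:net}.
\end{proof}

\subsection{From critical points to Betti numbers}
The next lemma is a quantitative form of a standard argument of Morse
theory: robust critical points with close critical values cannot cancel.

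\begin{lemma}
\label{lem:window}
Let $h$ be a smooth function on $\Sph$ with $N$ robust critical points.
Suppose that $|h|$ and the norm of the third covariant derivative of $h$
are at most $\Lambda$, where $\Lambda\geq1$. Then $h$ has a regular value
$v$ such that $b(\{h\leq v\})\geq cN\eta^3/\Lambda^3$.
\end{lemma}

\begin{proof}
Put $\delta=\eta/\Lambda$, and let $p$ be a robust critical point.
Taylor's formula along geodesics gives
\[
|\grad h(x)|\geq\tfrac{\eta}{2}\operatorname{dist}(x,p)
\quad\text{whenever }\operatorname{dist}(x,p)\leq\delta.
\]
So there is no other critical point within distance $\delta$ of $p$, and
the closed balls $B_p$ of radius $\delta/2$ are pairwise disjoint. Along a
gradient trajectory between $p$ and $\partial B_p$, the function $h$
changes by at least
\[
\Delta=\int_0^{\delta/2}\frac{\eta\tau}2\,d\tau=\frac{\eta^3}{16\Lambda^2}.
\]

Cover the range of $h$ by $O(\Lambda/\Delta)$ intervals of length less
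than $\Delta$, with regular values as endpoints. One of them, $[v,v']$,
contains the critical values of $N'\geq cN\Delta/\Lambda$ robust critical
points. Let $W=h^{-1}[v,v']$, a compact oriented manifold with boundary
$\partial_-W\cup\partial_+W$, where $\partial_-W=h^{-1}(v)$ and
$\partial_+W=h^{-1}(v')$.

Let $p$ be one of these $N'$ points. A trajectory descending from $p$
stays in $B_p$ as long as it stays in $W$. It meets no other critical
point there, so it reaches $\partial_-W$. The descending manifold of $p$
therefore meets $W$ in a compact disc $D_p^-\subset B_p$, with boundary in
$\partial_-W$. In the same way, the ascending manifold gives a disc
$D_p^+\subset B_p$ of complementary dimension, with boundary in
$\partial_+W$. These two discs meet only at $p$, and transversally. Discs
belonging to different points are disjoint. The intersection pairing
between $H_*(W,\partial_-W)$ and $H_*(W,\partial_+W)$ thus shows that the
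classes of the $D_p^-$ are linearly independent. By excision and the exact
sequence of a pair,
\[
N'\leq\dim H_*(W,\partial_-W)\leq b(\{h\leq v\})+b(\{h\leq v'\}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sphere}]
Take a balanced limit as in Lemma~\ref{lem:balance}, and rescale it to the
form $g$ of Lemma~\ref{lem:moments}. Then $g$ is also a limit of forms
$T\circ L$. By Lemmas~\ref{lem:gain} and~\ref{lem:moments},
\[
\Ex N(A)\geq e^{n/192-O(\sqrt n)}.
\]
We always have $N(A)\leq2^{n+1}$, by B\'ezout's theorem applied to the
$n+1$ quadratic equations $\nabla h=\lambda x$, $|x|^2=1$. Since
$\Ex\exp(\frac n8\tr A^2)=2^{n(n+1)/4}$, the event $\tr A^2>4n^2$ has
probability at most $2^{n(n+1)/4}e^{-n^3/2}\leq2^{-n-1}$. It therefore
contributes at most one to $\Ex N(A)$. So for large $n$ there is a matrix
$A$ with $\tr A^2\leq4n^2$ and $N(A)\geq e^{n/192-O(\sqrt n)}$.

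For this $A$, the cubic polynomial $h$ has coefficients of size $O(n)$.
Lemma~\ref{lem:window} thus applies to $-h$ with $\Lambda=n^{O(1)}$. For
large $n$, it gives a regular value $v$ of $h|_{\Sph}$ with
$b(\{h\geq v\})\geq e^{n/200}$. Put $Q(x)=\frac12\langle Ax,x\rangle-v$.
If $T\circ L$ is close enough to $g$, then $0$ is a regular value of
$(T\circ L+Q)|_{\Sph}$, and the corresponding superlevel set is
diffeomorphic to $\{h\geq v\}$.
\end{proof}

\section{Proof of Theorem~\ref{the:lower}}
\label{sec:lower}

We embed a small sphere near a general point, bending it so that the
linear and quadratic terms of $P$ cancel on it.

\begin{proof}[Proof of Theorem~\ref{the:lower}]
Let $r=r(P)$. The real points $a$ with $\rk P^{[3]}(a;\cdot)<r$ form a
proper algebraic subset $Y$ of $\R^k$. Only finitely many fibers of $P|_Y$
have dimension $k-1$, and $P$ has finitely many critical values. A
nonempty regular level set has dimension $k-1$. Hence, for all but
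finitely many $t\in P(\R^k)$, there is a real point $a$ with
\[
P(a)=t,\qquad\nabla P(a)\neq0,\qquad\rk P^{[3]}(a;\cdot)=r.
\]

Choose $v\in\R^k$ with $P^{[1]}(a;v)=1$, and let
\[
V=\{u\in\R^k\mid P^{[1]}(a;u)=0,\ D^2P(a)(v,u)=0\}.
\]
This subspace has codimension at most two. By Lemma~\ref{lem:rank}(3) and
(4), it contains a subspace of dimension $n=r-4$ on which
$P^{[3]}(a;\cdot)$ is nonsingular. Proposition~\ref{prop:sphere} gives an
injective linear map $L:\R^n\to V$ and a quadratic polynomial $Q$ such
that
\[
f(x)=P^{[3]}(a;Lx)+Q(x)
\]
has $0$ as a regular value on $\Sph$, and
$b(\Sph\cap\{f\geq0\})\geq e^{n/200}$.

For $\varepsilon>0$, define
\[
Q_\varepsilon(x)=\varepsilon^3Q(x)-\varepsilon^2P^{[2]}(a;Lx),\qquad
\iota_\varepsilon(x)=a+\varepsilon Lx+Q_\varepsilon(x)\,v.
\]
Evaluate the Taylor expansion of $P$ about $a$ at the point
$\iota_\varepsilon(x)$. By the choice of $v$ and $V$, the linear term is
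$Q_\varepsilon(x)$, and the quadratic term is
$\varepsilon^2P^{[2]}(a;Lx)+O(\varepsilon^4)$. The remaining terms add up
to $\varepsilon^3P^{[3]}(a;Lx)+O(\varepsilon^4)$. Therefore
\[
\varepsilon^{-3}\bigl(P(\iota_\varepsilon(x))-t\bigr)=f(x)+O(\varepsilon),
\]
where the error is $\varepsilon$ times a polynomial in $(\varepsilon,x)$.
For small $\varepsilon$, the set
$\{x\in\Sph\mid P(\iota_\varepsilon(x))\geq t\}$ is thus diffeomorphic to
$\Sph\cap\{f\geq0\}$.

Since $v\notin V$, each point of $\R^k$ can be written uniquely as
$a+\varepsilon Lx+yv+z$, with $x\in\R^n$, $y\in\R$, and $z$ in a fixed
complement of $L(\R^n)\oplus\R v$. In these affine coordinates, put
\[
Q_1=|x|^2-1,\qquad Q_2=y-Q_\varepsilon(x),\qquad Q_3=-Q_1-Q_2-|z|^2.
\]
The three inequalities $Q_i\geq0$ hold exactly when $Q_1=Q_2=0$ and $z=0$.
They therefore define the embedded sphere $\iota_\varepsilon(\Sph)$. So
$S$ is compact, and $b(S)\geq e^{(r-4)/200}\geq2^{r/150}$ once $r_0$ is
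large enough.
\end{proof}

\section{Algorithm for Bounded Cubic Rank}
\label{sec:algo}

Complexity means the number of arithmetic operations and comparisons. We
use the following two known algorithms. For fixed $\ell$ and $q$ and
integer input, both also have polynomial bit complexity.

\begin{theorem}
\label{the:known}
Let $S$ be defined by $\ell$ non-strict quadratic inequalities.
\begin{enumerate}
\item If $S\subset\R^k$, then all its Betti numbers can be computed with
complexity $k^{2^{O(\ell)}}$ \cite{Basu08,BPR09}.
\item If $S\subset\R^{k+m}$ is compact, then
$b_0(\pi(S)),\ldots,b_q(\pi(S))$ can be computed with complexity
$(k+m)^{2^{O(q\ell)}}$ \cite{BZ}.
\end{enumerate}
\end{theorem}

Fix $r,d,\ell,q$. Put $\nu=\binom{r+d}{d}$ and $D=\nu d$. In the
algorithm, $k$ is the total number of variables. A pair $(\gamma,x_0)$,
where $\gamma:\R^r\to\R^k$ is affine, has $(r+2)k$ coordinates. Let
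$\mathcal{H}$ be the set of pairs whose coordinates lie in
$\{0,\ldots,D\}$, with at most $D$ of them nonzero.

\begin{algorithm}[Betti Numbers for Bounded Cubic Rank]
\label{alg:main}
\leavevmode
\begin{description}
\item[Input] Polynomials $P_1,\ldots,P_\ell\in\R[X_1,\ldots,X_k]$, each of
degree at most $d$ and cubic rank at most $r$, defining
$S=\{P_1\geq0,\ldots,P_\ell\geq0\}$. If $S$ is compact, the input may also
include a coordinate projection $\pi$.
\item[Output] All Betti numbers of $S$ and, if $\pi$ is given,
$b_0(\pi(S)),\ldots,b_q(\pi(S))$.
\item[Procedure]
\item[Step 1] For each $P=P_i$, go through the pairs
$(\gamma,x_0)\in\mathcal{H}$. Compute the polynomials $R_\alpha$ of
\eqref{eqn:expand} and their homogeneous parts $L_\alpha,M_\alpha$ about
$x_0$. Use linear algebra to test whether $P(x_0+u)$ is a polynomial of
degree at most $d$ in these forms, and stop at the first success. Collect
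the results as $P_i=F_i(Q_1,\ldots,Q_s)$, with $s\leq2\nu\ell$.
\item[Step 2] Introduce a variable $Z_\alpha$ for each monomial of degree
at most $d$ in $s$ variables. With $e_j$ the $j$-th unit vector, impose
\[
Z_0=1,\qquad Z_{e_j}=Q_j,\qquad
Z_{\alpha+e_j}=Z_\alpha Z_{e_j}\quad(|\alpha|<d),
\]
writing each equation as two inequalities. Rewrite each $F_i\geq0$ as a
linear inequality in the $Z_\alpha$. Let $S'$ be the resulting set.
\item[Step 3] Apply Theorem~\ref{the:known} to $S'$. For the projection,
include the $Z_\alpha$ among the eliminated variables.
\end{description}
\end{algorithm}

\noindent
\emph{Complexity Analysis.}
The set $\mathcal{H}$ has at most $((r+2)k(D+1))^D$ elements. Each linear
system in Step 1 has $O(k^d)$ equations and a bounded number of unknowns.
The set $S'$ has $k+O(1)$ variables and is defined by a bounded number of
quadratic inequalities. The complexity is therefore $k^{O(1)}$, with an
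exponent depending only on $r,d,\ell,q$. For integer input, Cramer's rule
bounds the size of the coefficients of the $F_i$, so the bit complexity is
polynomial as well.\hfill$\Box$

\smallskip\noindent
\emph{Proof of Correctness.}
In the notation of Proposition~\ref{prop:structure}, some minor of $J$ of
size $\sigma$ is a nonzero polynomial of degree at most $D$. Choose one of
its monomials, and set to zero all variables that do not occur in it. What
remains is a nonzero polynomial of degree at most $D$ in at most $D$
variables, which cannot vanish on the whole grid with coordinates in
$\{0,\ldots,D\}$. So $J$ has rank $\sigma$ at some point of $\mathcal{H}$,
and Step 1 succeeds by Proposition~\ref{prop:structure}. The set $S'$ is
the graph of a polynomial map on $S$. It is therefore homeomorphic to $S$
and has the same projection.\hfill$\Box$

\section{Proof of Theorem~\ref{the:dichotomy}}
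\label{sec:dichotomy}

We need a simple real version of the universality of forms of high rank
(compare \cite{KZ20,BDDE}).

\begin{lemma}
\label{lem:universal}
Let $P$ be a real polynomial of degree at most $d$ with
$r(P)\geq p(p+1)/2$. Then every real cubic form in $p$ variables is a real
linear combination of $2d+2$ polynomials obtained from $P$ by real affine
substitutions.
\end{lemma}

\begin{proof}
Put $n=p(p+1)/2$. By Lemma~\ref{lem:rank}, after an affine substitution we
may assume that $P$ has $n$ variables and that $T=P^{[3]}(0;\cdot)$ is
nonsingular. Consider the map $L\mapsto T\circ L$, from $n\times p$
matrices to cubic forms in $p$ variables. Its differential at $L$ sends
$\dot L$ to $\sum_i(\dot Lx)_i\,(\partial_iT)(Lx)$. It is surjective if
the forms $(\partial_iT)(Lx)$ span the space of quadratic forms, which has
dimension $n$.

If they do not span it, they are annihilated by a nonzero linear
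functional. Over $\C$, diagonalizing a symmetric matrix puts this
functional in the form $Q\mapsto\sum_jQ(v_j)$, with linearly independent
vectors $v_j$. The condition on $L$ is then $\sum_j\nabla T(Lv_j)=0$. The
homogeneous map $\nabla T:\C^n\to\C^n$ vanishes only at the origin, so it
has finite fibers. The condition therefore has codimension at least $n$.
Up to scaling, the functionals form a family of dimension $n-1$. Hence the
differential is surjective for generic $L$, and so for some real $L$.

The real forms $T\circ L$ thus form a cone with nonempty interior, and
every real cubic form is a difference of two of them. Finally, $T(Lx)$ is
the coefficient of $\tau^3$ in $P(\tau Lx)$. By interpolation, it is a
linear combination of the $d+1$ polynomials $P(jLx)$, $0\leq j\leq d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:dichotomy}]
Conditions (1) and (2) are equivalent by Theorem~\ref{the:structure}.
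Assume (1). By subadditivity, the polynomials defining a $\cC$-set of
fixed size have bounded cubic rank. Theorem~\ref{the:upper} gives (3), and
hence (4) and (5). Algorithm~\ref{alg:main} gives the algorithmic
statements.

Now assume that (1) fails. By Lemma~\ref{lem:rank}(4), for every $k$ the
class $\cC$ contains a polynomial in $k$ variables of cubic rank $k$. For
$k\geq r_0$, Theorem~\ref{the:lower} gives a $\cC$-set $S\subset\R^k$ of
size $4$ with $b(S)\geq2^{k/150}$. So (3) and (5) fail.

For $p\geq2$ and integers $c_1,\ldots,c_p$, consider the system
\[
|x|^2+\Bigl(\sum_ic_ix_i\Bigr)^2\leq p,\qquad
\sum_{i<j}y_{ij}^2\leq\binom p2,\qquad
\sum_{i<j}y_{ij}x_ix_j\geq\binom p2,
\]
in $p(p+1)/2$ variables. By Lemma~\ref{lem:universal}, it defines a
$\cC$-set of size $2d+2$. For any solution, the Cauchy--Schwarz inequality
gives
\[
\binom p2\leq\sum_{i<j}x_i^2x_j^2
=\frac12\Bigl(|x|^4-\sum_ix_i^4\Bigr)
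\leq\frac{p-1}{2p}\,|x|^4\leq\binom p2.
\]
Equality holds throughout. So the solutions are exactly the points with
$x\in\{-1,1\}^p$, $\sum_ic_ix_i=0$ and $y_{ij}=x_ix_j$. When all the $c_i$
are zero there are $2^p$ solutions, so (4) fails. In general, deciding
whether a solution exists is the NP-complete problem \textsc{Partition}.
\end{proof}

\section{Conclusion and Open Problems}

The cubic rank of a polynomial determines, up to a logarithmic factor, the
logarithm of the largest total Betti number that it produces together with
a few quadratic inequalities. Among hereditary classes of bounded degree,
polynomial bounds hold exactly for the classes generated by boundedly many
quadratic polynomials at a time. Unless $\mathrm{P}=\mathrm{NP}$, the same
is true of polynomial time algorithms.

Three questions are not settled here. First, Theorem~\ref{the:lower}
concerns the sum of the Betti numbers. We do not know whether
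$2^{\Omega(r(P))}$ connected components can always be obtained with a
fixed number of quadratic inequalities. Second, the exponent in the
complexity of Algorithm~\ref{alg:main} is much larger than the exponent in
Theorem~\ref{the:upper}. It would be desirable to compute the Betti
numbers with complexity polynomial in $(kd)^{r+\ell}$ and the size of the
input. Third, by Remark~\ref{rem:sharp}, the logarithmic gap in
\eqref{eqn:twosided} cannot be closed using the cubic rank alone. For
bounded $d$, a natural finer invariant is the number of complex critical
points of $P+Q$ for a generic quadratic polynomial $Q$. Is $\beta(P)$
bounded below by a fixed positive power of this number?

\end{document}
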